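\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\tc{\mathrm{TC}^0}
\newcommand\vtc{\mathsf{VTC^0}}
\newcommand\sM{\mathfrak M}
\newcommand\ML{\mathbf L}
\newcommand\MZ{\mathbf Z}
\newcommand\MQ{\mathbf Q}
\newcommand\MR{\mathbf R}
\newcommand\MC{\mathbf C}
\newcommand\MZL{\MZ_\ML}
\newcommand\MRL{\MR_\ML}
\newcommand\MCL{\MC_\ML}
\newcommand\MRD{\MR_{{\downarrow}\ML}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\nrm[1]{\lVert#1\rVert}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\ob[1]{\overline{#1}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator\sgn{sgn}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator\Re{Re}
\DeclareMathOperator\Im{Im}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
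\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{A short construction of $\exp$ and $\log$ in $\vtc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek showed that the complex exponential and logarithm can be constructed, with their usual properties and
with $\tc$ approximations, over any model of the bounded arithmetic $\vtc$. We give a short proof of his theorem in
full. The addition law, the power law, and the local identity $\exp\log z=z$ are all instances of one inequality for
polynomials. The global logarithm is then obtained by inverting~$\exp$.
\end{abstract}

\section{Introduction}

Uniform $\tc$ is the class of problems solvable by $\mathrm{DLOGTIME}$-uniform threshold circuits of constant depth
and polynomial size. By a theorem of Hesse, Allender, and Barrington~\cite{hab}, it contains division and iterated
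multiplication of integers. As a result, it can approximate many functions given by power series, among them $\exp$
and $\log$ (see also Reif and Tate~\cite{rt}).

The theory $\vtc$ of Nguyen and Cook~\cite{nc,cn} has induction only for $\tc$ predicates, so that proving the
properties of these algorithms in it is a separate problem. Je\v r\'abek solved this problem for roots of
constant-degree polynomials~\cite{iopen}, for division and iterated multiplication~\cite{imul}, and for the
elementary analytic functions~\cite{anal}. The main result of the last paper, \cite[Thm.~3.1]{anal}, constructs
$\exp$, $\log$, and $\pi$ over the completion of an arbitrary model of $\vtc$ and establishes thirteen groups of
properties. It has been applied to exponential integer parts~\cite{eip} and to the formalization of algebraic circuit
lower bounds~\cite{meta}.

The hard part of the theorem is that $\exp$ takes every nonzero value. The usual proofs rest on the intermediate or
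mean value theorem, and neither is readily available: subdividing an interval into polynomially many pieces gives too
little precision, and bisection is a sequential process. The proof in~\cite{anal} instead builds $\log$ in four
stages: on a disk, on the positive reals, on a sector, and, through repeated square roots, on the punctured plane. A
product formula, first obtained from a multinomial identity, is carried through all stages. It yields a functional
equation for $\log\exp z$, which is solved by induction on $\tc$ approximations of this composite function. Further
inductions on approximations give the power law and the compatibility of the four logarithms.

We show that this can be avoided, because the mean value inequality is only needed for \emph{polynomials}, where it
is an elementary estimate on coefficients. Applying it to the product of $g$ with a truncation of $\exp(-f)$, we obtain
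\[\abs{g(z)\exp(-f(z))-1}\le\rho\,\exp(r)\,\nrm{g'-f'g}_\rho\]
for polynomials with $f(0)=0$ and $g(0)=1$. Here $\nrm\cdot_\rho$ is a weighted sum of the sizes of the coefficients,
$\abs z\le\rho$, and $\nrm f_\rho\le r$. Three choices of $f$ and $g$ give the addition law, the power law, and the fact
that the logarithmic series inverts $\exp$ on a disk. Every nonzero number is moved into this disk by a power of~$2$
and a power of~$i$. Hence $\exp$ is onto, we can define $\log$ as its inverse on a strip, and the same reduction is an
algorithm for~$\log$. The argument needs no product formula for $\log$, no complex square roots, and no induction on
approximations.

Let us make clear what is borrowed. The setting, the statement, and the two series are those of~\cite{anal}. So are
the routine estimates in Lemma~\ref{lem:basic}, the periodic extension of $\exp$, the reduction modulo $2\pi i$ used to
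approximate it, and the deductions of items \ref{t:lim} and~\ref{t:conv} of the theorem. All of these are proved
below, and no result of~\cite{anal} is assumed. Differentiating $g\exp(-f)$ is the textbook way to verify identities
for $\exp$, and argument reduction is the standard way to compute logarithms. We form powers of polynomials by the
classical Kronecker substitution; such powers were treated in $\vtc$ by Jalali and Je\v zil~\cite[\S6.1]{jj}.
Je\v r\'abek has also lectured on the broader project of complex analysis in $\vtc$~\cite{talk}, and we claim no
priority for the calculus of polynomials as such. Our contribution is the short route from it to the whole theorem.

Section~\ref{sec:prel} fixes the setting and lists the facts we quote. Section~\ref{sec:main} states the theorem and
proves it, with the central inequality in Section~\ref{sec:exp}. Section~\ref{sec:concl} contains closing remarks.

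\section{Preliminaries}\label{sec:prel}

We refer to Cook and Nguyen~\cite{cn} for the definition of $\vtc$, and we follow the notation of~\cite{anal}. Fix a
model $\sM\vDash\vtc$, expanded with symbols for $\tc$ functions. A \emph{$\tc$ formula} is a formula of this language
whose quantifiers are bounded and range over unary numbers. All $\tc$ functions below have definitions that do not
depend on~$\sM$.

The binary integers of $\sM$ form a discretely ordered ring~$\MZ$. We identify the unary numbers with an initial
segment $\ML$ of $\MZ_{\ge0}$, which is closed under $+$ and~$\cdot$. Let $\MQ$ be the fraction field of~$\MZ$, let
$\MR$ be the completion of the ordered field~$\MQ$, and let $\MC=\MR(i)$. Thus $\MQ(i)$ is dense in~$\MC$, and Cauchy
nets in $\MC$ converge. A sequence is \emph{coded} if it is represented by an object of~$\sM$; its length is then
in~$\ML$. We quote three facts.
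\begin{itemize}
\item $\sM$ satisfies comprehension, and induction over~$\ML$, for $\tc$ formulas with parameters. The ring
operations, the bit length, and the sum of a coded sequence of integers are $\tc$ functions with their usual defining
properties \cite[\S IX.3]{cn}.
\item The quotient $\fl{x/y}$ and the product of a coded sequence of integers are $\tc$ functions, which satisfy
$y\fl{x/y}\le x<y(\fl{x/y}+1)$ for $y>0$, $\prod_{j<0}x_j=1$, and $\prod_{j\le n}x_j=x_n\prod_{j<n}x_j$ \cite{imul}.
\item $\MR$ is real-closed \cite{iopen,imul}. We use this only to have the absolute value
$\abs z=\sqrt{z\ob z}\in\MR$.
\end{itemize}
We put
\[\MCL=\{z\in\MC:\exists n\in\ML\ \abs z\le n\},\qquad\MRD=\{x\in\MR:\exists n\in\ML\ x\le n\},\]
$\MRL=\MR\cap\MCL$, and $\MZL=\MZ\cap\MCL$. Elements of $\ML$ and $\MZL$ are handled by $\tc$ functions in unary.

Coded sequences in $\MQ(i)$ can be summed by passing to a common denominator. For $x,y\in\MQ$ and $n\in\ML$, we define
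$(x+iy)^n=\sum_{k\le n}\binom nki^kx^{n-k}y^k$, and Pascal's rule gives $z^{n+1}=z\cdot z^n$. The ordinary rules for
finite sums and powers (distributivity, reindexing, exchanging sums, geometric sums) follow by induction. Since
$\abs z\le r$ is a $\tc$ formula for $z\in\MQ(i)$ and $r\in\MQ$, so does the triangle inequality: if the sequences are
coded and $\abs{z_j}\le r_j\in\MQ$, then $\abs{\sum_jz_j}\le\sum_jr_j$. We will only apply induction to coded objects,
never to elements of $\MR$ or~$\MC$.

By division and density, $\fl x\in\MZ$ exists for every $x\in\MR$. Taking the bit length of $\fl x$ or $\fl{1/x}$, we
see that
\begin{equation}\label{eq:scale}
\text{for each $x\in\MR_{>0}$ there is $m\in\MZL$ with $2^m\le x\le2^{m+1}$,}
\end{equation}
and that $m$ is given by a $\tc$ function when $x\in\MQ$.

All limits are taken over $n\in\ML$. By~\eqref{eq:scale}, $c2^{-n}\to0$ for every $c\in\MR$. (In contrast, $1/n$ need
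not tend to~$0$.) As in any complete uniform space, uniform limits of continuous functions are continuous, and
uniformly continuous functions extend uniquely from dense subsets. We say \emph{by density} when we transfer an
equation or a non-strict inequality between continuous functions from (Gaussian) rational arguments to all arguments.

\section{Exponential and logarithm}\label{sec:main}

The following is \cite[Thm.~3.1]{anal}. We have written out the monotonicity assertions in~\ref{t:arg} and the meaning
of approximation in~\ref{t:apx}.

\begin{Thm}\label{thm:main}
There are functions $\exp\colon\MRD+i\MR\to\MC$ and $\log\colon\MC_{\ne0}\to\MCL$ and a constant $\pi\in\MR_{>0}$ for
which the following hold. We write $S=\MRL+i(-\pi,\pi]$, $\arg z=\Im\log z$, and $\sgn z=z/\abs z$.
\begin{enumerate}
\item\label{t:add}
The identities $\exp(z+w)=\exp z\exp w$ and $\exp\ob z=\ob{\exp z}$ hold throughout the domain of $\exp$.
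\item\label{t:ker}
$\exp$ is a homomorphism from the additive group $\MRL+i\MR$ onto the multiplicative group $\MC_{\ne0}$, and its
kernel is $2\pi i\MZ$.
\item\label{t:zero}
The zeros of $\exp$ are exactly the $z$ with $\Re z\in\MRD\smallsetminus\MRL$.
\item\label{t:inv}
The image of $\log$ is $S$. We have $\exp\log z=z$ for $z\ne0$, and $\log\exp z=z$ for $z\in S$.
\item\label{t:real}
$\exp$ and $\log$ restrict to mutually inverse isomorphisms between the ordered groups $\langle\MRL,+,<\rangle$ and
$\langle\MR_{>0},\cdot,<\rangle$.
\item\label{t:cont}
$\exp$ is continuous, uniformly so on each half-plane $\Re z\le r$ with $r\in\ML$. The restrictions of $\log$ to
$\MC\smallsetminus\MR_{\le0}$ and to $\{z\ne0:\Im z\ge0\}$ are continuous. For $\ep\in\MR_{>0}$, $\log$ is uniformly
continuous on
\[U_\ep=\{z:\abs z\ge\ep\land(\Re z\ge0\lor\Im z\ge0\lor\Im z\le-\ep)\}.\]
\item\label{t:abs}
$\abs{\exp z}=\exp\Re z$ and $\log z=\log\abs z+i\arg z$ on the respective domains.
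\item\label{t:arg}
For $z\ne0$, $\arg z$ is the unique $t\in(-\pi,\pi]$ with $\exp it=\sgn z$, and
\begin{align*}
\Re z\ge0,\ \Im z\ge0&\iff t\in[0,\tfrac\pi2],&\Re z\le0,\ \Im z\ge0&\iff t\in[\tfrac\pi2,\pi],\\
\Re z\ge0,\ \Im z\le0&\iff t\in[-\tfrac\pi2,0],&\Re z\le0,\ \Im z<0&\iff t\in(-\pi,-\tfrac\pi2].
\end{align*}
As a function of $t$, $\Re\sgn z$ strictly increases on $(-\pi,0]$ and strictly decreases on $[0,\pi]$, while
$\Im\sgn z$ strictly increases on $[-\frac\pi2,\frac\pi2]$ and strictly decreases on $(-\pi,-\frac\pi2]$ and on
$[\frac\pi2,\pi]$.
\item\label{t:quad}
$\abs{\exp z-1-z}\le\abs z^2$ for $\abs z\le\frac32$, and $\abs{\log(1+z)-z}\le\abs z^2$ for $\abs z\le\frac12$.
\item\label{t:pow}
$\exp nz=(\exp z)^n$ for $z\in\MCL$ and $n\in\MZL$.
\item\label{t:lim}
For $z\in\MC$ and $n\in\ML_{>0}$ with $n\ge\max\{2\abs z,\abs z^2\}$,
\[\left|\frac{(1+z/n)^n}{\exp z}-1\right|\le\frac{2\abs z^2}n.\]
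\item\label{t:conv}
For $x,y\in\MRD$ and $t\in[0,1]$, we have $\exp x\ge1+x$ and
\begin{gather*}
(y-x)\exp x\le\exp y-\exp x\le(y-x)\exp y,\\
\exp\bigl((1-t)x+ty\bigr)\le(1-t)\exp x+t\exp y.
\end{gather*}
\item\label{t:apx}
There are $\MQ(i)$-valued $\tc$ functions $E_+,E_\times,L_+,L_\times$ such that for $z\in\MQ(i)$ and $r,n\in\ML$,
\begin{align*}
\abs{E_+(z,r,n)-\exp z}&\le2^{-n}&&\text{if $\Re z\le r$,}\\
\abs{E_\times(z,r,n)-\exp z}&\le2^{-n}\abs{\exp z}&&\text{if $\abs{\Re z}\le r$,}\\
\abs{L_+(z,n)-\log z}&\le2^{-n}&&\text{if $z\ne0$,}\\
\abs{L_\times(z,n)-\log z}&\le2^{-n}\abs{\log z}&&\text{if $z\ne0$.}
\end{align*}
\end{enumerate}
\end{Thm}

On $\MCL$, our $\exp$ is the sum of the usual series. Items \ref{t:add}--\ref{t:inv} then determine $\pi$, the other
values of $\exp$, and $\log$. Hence these are the same objects as in~\cite{anal}. We collect the proofs of the
individual items at the end of the section.

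\subsection{Polynomials}

A \emph{polynomial} $f=\sum_{k\le d}a_kX^k$ is a coded sequence of coefficients $a_k\in\MQ(i)$. Sums of coded families
of polynomials, products of two polynomials, the formal derivative~$f'$, and evaluation at points of $\MQ(i)$ are
$\tc$ functions. The ring laws, the Leibniz rule, and $(fg)(z)=f(z)g(z)$ are rearrangements of finite sums. For
$\rho\in\MQ_{>0}$, put
\[\nrm f_\rho=\sum_{k\le d}\bigl(\abs{\Re a_k}+\abs{\Im a_k}\bigr)\rho^k\in\MQ.\]
Since $\abs{\Re a}+\abs{\Im a}$ is subadditive and submultiplicative in~$a$, we have
$\nrm{\sum_jf_j}_\rho\le\sum_j\nrm{f_j}_\rho$ and $\nrm{fg}_\rho\le\nrm f_\rho\nrm g_\rho$.

\begin{Lem}\label{lem:mvt}
Every polynomial $f$ extends uniquely to a continuous function on~$\MC$. If $\abs z,\abs w\le\rho$, then
\[\abs{f(z)}\le\nrm f_\rho,\qquad\abs{f(z)-f(w)}\le\nrm{f'}_\rho\abs{z-w}.\]
\end{Lem}
\begin{proof}
For $z,w\in\MQ(i)$, both bounds follow from the triangle inequality, using
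\[f(z)-f(w)=(z-w)\sum_{k\le d}a_k\sum_{j<k}z^jw^{k-1-j}.\]
Thus $f$ is uniformly continuous on each disk. It extends to $\MC$, and the bounds persist by density.
\end{proof}

In particular, $z^n$ is defined for $z\in\MC$ and $n\in\ML$. By density, it obeys the usual laws and is monotone in
$z\in\MR_{\ge0}$. For $z\ne0$, we put $z^{-n}=1/z^n$.

\begin{Lem}\label{lem:powers}
For any polynomial $f$ and $n\in\ML$, there is a coded sequence of polynomials $f^0,\dots,f^n$ with $f^0=1$ and
$f^{k+1}=f\cdot f^k$ for $k<n$.
\end{Lem}
\begin{proof}
After clearing denominators, we may assume that $f\ne0$ has coefficients in $\MZ[i]$ and degree at most~$d$. Take
$s\in\ML$ such that $B=2^s>2\nrm f_1^n$. Call $h=\sum_{j\le nd}a_jX^j$ \emph{small} if all $a_j\in\MZ[i]$ and
$\nrm h_1<B/2$. In that case, the $s$-bit blocks of the real and imaginary parts of
\[h(B)+(1+i)\frac B2\sum_{j\le nd}B^j\]
are the numbers $\Re a_j+B/2$ and $\Im a_j+B/2$. Reading off these blocks gives a $\tc$ function $D$, with values in
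$\MZ[i][X]$, such that $D(h(B))=h$ for all small~$h$.

Put $f^k=D(f(B)^k)$. We show by induction on $k\le n$ that $f^k$ has degree at most $kd$,
$\nrm{f^k}_1\le\nrm f_1^k$, and $f^k(B)=f(B)^k$. As $1$ is small, $f^0=1$. If the claim holds for $k<n$, then
$h=f\cdot f^k$ has the three properties required for $k+1$. In particular, $h$ is small and $h(B)=f(B)^{k+1}$, whence
$f^{k+1}=h$.
\end{proof}

Induction on $k$ now gives $(f^k)'=kf'f^{k-1}$, $\nrm{f^k}_\rho\le\nrm f_\rho^k$, and $f^k(z)=f(z)^k$. The last
identity extends from $\MQ(i)$ to $\MC$ by density. We can therefore substitute one polynomial into another, and the
chain rule holds.

\subsection{Exponential}\label{sec:exp}

For $n\in\ML$, consider the polynomials
\[e_n=\sum_{k\le n}\frac{X^k}{k!},\qquad\lambda_n=\sum_{k=1}^n\frac{X^k}k.\]
Let $r\in\ML_{>0}$. From $k=2r$ on, each term $r^k/k!$ is at least twice the next one. Hence for $m\ge n\ge2r$,
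\begin{equation}\label{eq:term}
\nrm{e_m-e_n}_r\le\frac{r^n}{n!}\le r^{2r}2^{2r-n}\le2^{2r^2-n}.
\end{equation}
Thus the $e_n$ converge, uniformly on each disk $\abs z\le r$, to a continuous function $\exp\colon\MCL\to\MC$. It
satisfies $\exp0=1$, $e_n(r)\le\exp r$ for all~$n$, and
\begin{equation}\label{eq:etail}
\abs{\exp z-e_n(z)}\le2^{2r^2-n}\qquad(\abs z\le r,\ n\ge2r).
\end{equation}
Similarly, for $m\ge n$ and rational $0<\rho\le\frac34$, we have $\lambda_m-\lambda_n=X^{n+1}q$ with
$\nrm q_\rho\le1/((n+1)(1-\rho))$. Since $(\frac34)^3<\frac12$, the $\lambda_n$ converge on the disk $\abs z\le\frac34$
to a function~$\Lambda$, and
\begin{equation}\label{eq:ltail}
\abs{\Lambda(z)-\lambda_n(z)}\le\frac{\abs z^{n+1}}{(n+1)(1-\rho)}\qquad(\abs z\le\rho\le\tfrac34).
\end{equation}
The case $n=1$ shows that $\abs{\Lambda(z)}\le\frac34+\frac98<2$ on the whole disk. As the coefficients are real, both
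$\exp$ and $\Lambda$ commute with conjugation.

The next lemma is the heart of the proof. It is a quantitative form of the fact that $g'=f'g$ implies $g=\exp f$.

\begin{Lem}\label{lem:key}
Let $f,g$ be polynomials with $f(0)=0$ and $g(0)=1$, and let $\nrm f_\rho\le r\in\ML_{>0}$. Then for all
$\abs z\le\rho$,
\[\abs{g(z)\exp(-f(z))-1}\le\rho\,\exp(r)\,\nrm{g'-f'g}_\rho.\]
\end{Lem}
\begin{proof}
The polynomial $h=g\cdot e_n(-f)$ satisfies $h(0)=1$. Since $e_n'=e_n-X^n/n!$,
\[h'=(g'-f'g)\,e_n(-f)+f'g\,\frac{(-f)^n}{n!}.\]
We have $\nrm{e_n(-f)}_\rho\le e_n(r)\le\exp r$, so Lemma~\ref{lem:mvt} gives
\[\abs{g(z)e_n(-f(z))-1}\le\rho\nrm{h'}_\rho
\le\rho\Bigl(\exp(r)\nrm{g'-f'g}_\rho+\nrm{f'g}_\rho\frac{r^n}{n!}\Bigr).\]
Let $n\to\infty$ and use~\eqref{eq:term}.
\end{proof}

\begin{Cor}\label{cor:id}\leavevmode
\begin{enumerate}
\item\label{c:add} $\exp(z+w)=\exp z\exp w$ for $z,w\in\MCL$.
\item\label{c:pow} $\exp mz=(\exp z)^m$ for $z\in\MCL$ and $m\in\MZL$.
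\item\label{c:log} $(1-z)\exp\Lambda(z)=1$ for $\abs z\le\frac34$.
\end{enumerate}
\end{Cor}
\begin{proof}
In each case we apply Lemma~\ref{lem:key} with $\rho$ and $r$ independent of~$n$, and let $n\to\infty$.

\ref{c:add}: Let $z,w\in\MQ(i)$ with $\nrm{zX}_1,\nrm{wX}_1\le s\in\ML_{>0}$. Take $f=(z+w)X$, $g=e_n(zX)e_n(wX)$,
$\rho=1$, and $r=2s$. Then
\[g'-f'g=-\frac{X^n}{n!}\bigl(z^{n+1}e_n(wX)+w^{n+1}e_n(zX)\bigr)\]
has norm at most $2s\exp(s)s^n/n!\to0$. Evaluating at $X=1$, we get $\exp z\exp w\exp(-z-w)=1$. By density, this holds
for all $z,w\in\MCL$. The case $w=0$ shows that $\exp(-z)=1/\exp z$, and the claim follows.

\ref{c:pow}: By~\ref{c:add}, we may assume $m>0$. Let $\abs z\le\rho\in\ML_{>0}$, and take $f=mX$, $g=e_n^m$, and
$r=m\rho$. Then $g'-f'g=-me_n^{m-1}X^n/n!$ has norm at most $m(\exp\rho)^{m-1}\rho^n/n!\to0$. Hence
$(\exp z)^m\exp(-mz)=1$.

\ref{c:log}: Take $f=-\lambda_n$, $g=1-X$, $\rho=\frac34$, and $r=3$. Then
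\[g'-f'g=-1+(1-X)\sum_{k<n}X^k=-X^n\]
has norm $(\frac34)^n\to0$. Hence $(1-z)\exp\lambda_n(z)\to1$, and we use the continuity of $\exp$.
\end{proof}

\begin{Lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item\label{b:quad}
If $\abs z\le\frac32$, then $\abs{\exp z-1-z}\le\abs z^2$. Hence $\abs{\exp z-1}\le2\abs z$ if $\abs z\le1$.
\item\label{b:real}
On $\MRL$, $\exp$ is positive and strictly increasing, and $\exp x\ge1+x$. For $n\in\ML$, $2^n\le\exp n\le4^n$.
\item\label{b:abs}
$\abs{\exp z}=\exp\Re z$ for $z\in\MCL$.
\end{enumerate}
\end{Lem}
\begin{proof}
\ref{b:quad}: For $n\ge2$, write $e_n=1+X+X^2q$. As $k!\ge2\cdot3^{k-2}$ for $k\ge2$, we have
$\nrm q_{3/2}\le\sum_{k=2}^n2^{1-k}\le1$.

\ref{b:real}: $\exp x$ is the square of the nonzero real $\exp(x/2)$, so it is positive. This gives $\exp x\ge1+x$ for
$x\le-1$. For rational $x\ge0$, the inequality follows from $e_n(x)\ge1+x$ ($n\ge1$). For rational $-1<x<0$, it follows
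from $e_n(-x)\le\sum_{k\le n}(-x)^k\le1/(1+x)$. It then holds on $\MRL$ by density. If $x<y$, we obtain
$\exp y=\exp(y-x)\exp x>\exp x$. Finally, $2\le\exp1\le3$ by the inequality just proved and~\ref{b:quad}, and
$\exp n=(\exp1)^n$.

\ref{b:abs}: $\abs{\exp z}^2=\exp(z+\ob z)=(\exp\Re z)^2$.
\end{proof}

\subsection{The period}

For $t\in\MRL$, let $\cos t=\Re\exp it$ and $\sin t=\Im\exp it$. Then $\cos$ is even, $\sin$ is odd, and the addition
formulas hold by Corollary~\ref{cor:id}.

\begin{Def}
Let $a=\frac12(1+i)$, so that $\abs a<\frac34$, and put $\pi=4\Im\Lambda(a)$.
\end{Def}

\begin{Lem}\label{lem:pi}\leavevmode
\begin{enumerate}
\item\label{p:val} $2<\pi<4$ and $\exp\frac{\pi i}2=i$. Hence $\exp\pi i=-1$ and $\exp2\pi i=1$.
\item\label{p:sin} $\sin$ is positive on $(0,\pi)$, and negative on $(-\pi,0)$ and on $(\pi,2\pi)$.
\item\label{p:cos} $\cos$ is strictly decreasing on $[0,\pi]$.
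\end{enumerate}
\end{Lem}
\begin{proof}
\ref{p:val}: We have $a^2=\frac i2$, $a^3=\frac14(i-1)$, and $a^4=-\frac14$, so that
$\Im\lambda_4(a)=\frac12+\frac14+\frac1{12}=\frac56$. By~\eqref{eq:ltail},
$\abs{\frac\pi4-\frac56}\le\frac45\abs a^5\le\frac3{20}<\frac16$, which gives the bounds. By
Corollary~\ref{cor:id}, $\exp\Lambda(a)=1/(1-a)=1+i$, and therefore
\[\exp\frac{\pi i}2=\exp\bigl(\Lambda(a)-\ob{\Lambda(a)}\bigr)=\frac{1+i}{1-i}=i.\]

\ref{p:sin}: By~\ref{p:val}, $\sin(\pi-t)=\sin t$ and $\sin(t\pm\pi)=-\sin t$. It thus suffices to show $\sin2s>0$ for
$0<s\le\frac\pi4<1$. Lemma~\ref{lem:basic}~\ref{b:quad} gives $\cos s\ge1-s^2>0$ and $\sin s\ge s-s^2>0$, and
$\sin2s=2\sin s\cos s$.

\ref{p:cos}: If $0\le s<t\le\pi$, then $\cos s-\cos t=2\sin\frac{t+s}2\sin\frac{t-s}2>0$ by~\ref{p:sin}.
\end{proof}

Every $z\in\MRL+i\MR$ can be uniquely written as $z_0+2\pi iK$ with $z_0\in S=\MRL+i(-\pi,\pi]$ and $K\in\MZ$. If
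$z\in\MCL$, then $K\in\MZL$, hence $\exp2\pi iK=1^K=1$ and $\exp z=\exp z_0$. The following definition therefore agrees
with the earlier one on~$\MCL$.

\begin{Def}\label{def:ext}
Put $\exp(z_0+2\pi iK)=\exp z_0$ for $z_0\in S$ and $K\in\MZ$. Put $\exp z=0$ if $\Re z\in\MRD\smallsetminus\MRL$.
\end{Def}

\begin{Lem}\label{lem:ext}
The identities $\exp(z+w)=\exp z\exp w$, $\exp\ob z=\ob{\exp z}$, and $\abs{\exp z}=\exp\Re z$ hold on $\MRD+i\MR$.
If $\Re z\le r\in\ML$ and $\abs{w-z}\le1$, then
\begin{equation}\label{eq:lip}
\abs{\exp w-\exp z}\le2\cdot4^r\abs{w-z}.
\end{equation}
\end{Lem}
\begin{proof}
If the real parts are in $\MRL$, periodicity reduces the identities to the case of~$\MCL$. If, say, $\Re z\notin\MRL$,
then also $\Re(z+w)\notin\MRL$, and both sides of each identity vanish. For~\eqref{eq:lip}, apply
Lemma~\ref{lem:basic} to $\exp w-\exp z=(\exp(w-z)-1)\exp z$.
\end{proof}

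\subsection{Logarithm}

\begin{Lem}\label{lem:red}
Let $z\ne0$ and $\Im z\ge0$. There are $k\in\{0,1,2\}$, $m\in\MZL$, and $u\in\MC$ with $\abs u\le\frac34$ such that
$z=i^k2^m(1-u)$. For $z\in\MQ(i)$, they are given by $\tc$ functions of~$z$. The number
\begin{equation}\label{eq:log}
w=m\Lambda(\tfrac12)+2ki\Im\Lambda(a)-\Lambda(u)\in\MCL
\end{equation}
satisfies $\exp w=z$ and $0\le\Im w\le\pi$.
\end{Lem}
\begin{proof}
Let $k=0$ if $\Re z\ge\Im z$, $k=2$ if $-\Re z\ge\Im z$, and $k=1$ otherwise. Then $i^{-k}z=x+iy$ with $\abs y\le x$
and $x>0$. By~\eqref{eq:scale}, choose $m$ so that $\xi=2^{-m}x\in[\frac13,\frac23]$, and put $u=1-2^{-m}(x+iy)$. Then
\[\abs u^2\le(1-\xi)^2+\xi^2\le\tfrac59<\tfrac9{16}.\]
By Corollary~\ref{cor:id} and Lemma~\ref{lem:pi}, the three terms of~\eqref{eq:log} have exponentials $2^m$, $i^k$, and
$1-u$. Thus $\exp w=z$.

As $\Lambda(\frac12)$ is real and $\abs{\Lambda(u)}<2<\pi$, we have $\Im w=k\frac\pi2-\Im\Lambda(u)\in(-\pi,2\pi)$.
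Moreover, $\sin\Im w=\Im z/\exp\Re w\ge0$. Hence $\Im w\in[0,\pi]$ by Lemma~\ref{lem:pi}~\ref{p:sin}.
\end{proof}

\begin{Lem}\label{lem:bij}
$\exp$ is a bijection from $S$ onto $\MC_{\ne0}$.
\end{Lem}
\begin{proof}
Lemma~\ref{lem:red} provides a preimage of $z\ne0$ if $\Im z\ge0$. If $\Im z<0$, it provides a preimage $w$ of $\ob z$.
Here $\Im w\ne\pi$, as $\ob z$ is not real. Thus $\ob w\in S$, and $\exp\ob w=z$.

Assume $z,w\in S$ and $\exp z=\exp w$. Comparing absolute values gives $\Re z=\Re w$. Hence $\exp it=1$ for
$t=\abs{\Im z-\Im w}<2\pi$. Then $\exp\frac{it}2=\pm1$, so $\sin\frac t2=0$, and $t=0$ by
Lemma~\ref{lem:pi}~\ref{p:sin}.
\end{proof}

\begin{Def}\label{def:log}
$\log\colon\MC_{\ne0}\to S$ is the inverse of the bijection in Lemma~\ref{lem:bij}.
\end{Def}

Thus $\log z$ is given by~\eqref{eq:log} if $\Im z\ge0$, and $\log z=\ob{\log\ob z}$ if $\Im z<0$. By periodicity, the
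solutions of $\exp w=z$ form the set $\log z+2\pi i\MZ$. For $\abs z\le\frac34$, we have $-\Lambda(-z)\in S$, so that
$\log(1+z)=-\Lambda(-z)$ by Corollary~\ref{cor:id}~\ref{c:log}. Now \eqref{eq:ltail} with $n=1$ and $\rho=\frac12$ gives
\begin{equation}\label{eq:lquad}
\abs{\log(1+z)-z}\le\abs z^2\qquad(\abs z\le\tfrac12).
\end{equation}

\begin{Lem}\label{lem:cont}
If $z,w\in U_\ep$ and $\abs{w-z}\le\ep/2$, then $\abs{\log w-\log z}\le2\abs{w-z}/\ep$.
\end{Lem}
\begin{proof}
We have $\abs{w/z-1}\le\abs{w-z}/\ep\le\frac12$. By~\eqref{eq:lquad}, $d=\log(w/z)$ satisfies
$\abs d\le2\abs{w-z}/\ep\le1$. Since $\exp(\log z+d)=w$, we have $\log w-\log z-d\in2\pi i\MZ$, and it remains to show
that this number is~$0$.

If it is not, then $\abs{\arg w-\arg z}\ge2\pi-1>\frac32\pi$. Thus one of the arguments is in $(\frac\pi2,\pi]$, and the
other in $(-\pi,-\frac\pi2)$. By Lemma~\ref{lem:pi}, the first point has nonnegative imaginary part, and the second has
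negative real and imaginary parts. Being in $U_\ep$, the second point has imaginary part at most~$-\ep$. This
contradicts $\abs{w-z}\le\ep/2$.
\end{proof}

\subsection{Approximations}

\begin{Lem}\label{lem:apx}
There are $\tc$ functions $L_+$, $L_\times$, $E_+$, and $E_\times$ as in Theorem~\ref{thm:main}~\ref{t:apx}.
\end{Lem}
\begin{proof}
$L_+(z,n)$: By conjugation, we may assume $\Im z\ge0$. Compute $k,m,u$ as in Lemma~\ref{lem:red}, put
$N=n+\abs m+3$, and evaluate \eqref{eq:log} with $\lambda_{3N}$ in place of~$\Lambda$. By~\eqref{eq:ltail}, each of the
three values of $\Lambda$ changes by at most $2^{-N}$. The total error is at most $(\abs m+5)2^{-N}\le2^{-n}$.

$L_\times(z,n)$: If $z=1$, output~$0$. Otherwise, apply \eqref{eq:scale} to the rational $\abs{z-1}^2$ to compute
$h\in\ML$ with $2^{-h}\le\min\{1,\frac12\abs{z-1}\}$. If $\abs{\log z}\le1$, then $\abs{z-1}\le2\abs{\log z}$ by
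Lemma~\ref{lem:basic}~\ref{b:quad}. Thus $\abs{\log z}\ge2^{-h}$ in any case, and we output $L_+(z,n+h)$.

$E_+(z,r,n)$: Let $z=x+iy$. If $x<-n$, then $\abs{\exp z}\le2^{-n}$, and we output~$0$. Otherwise, compute $b\in\ML$
with $2^b\ge\abs y+2$, and put
\[N=n+2r+b+2,\qquad p=\Im L_+(-1,N),\qquad K=\fl{y/(2p)},\qquad w=z-2pKi.\]
Since $\log(-1)=\pi i$, we have $\abs{p-\pi}\le2^{-N}\le\frac14$, whence $1<p<5$ and $\abs{2K}\le2^b$. Thus $w$ is
within $2^{b-N}$ of $z-2\pi Ki$, and periodicity and~\eqref{eq:lip} give
\[\abs{\exp w-\exp z}\le2^{2r+1+b-N}=2^{-n-1}.\]
As $-n\le\Re w\le r$ and $0\le\Im w<10$, we have $\abs w\le s$ for $s=n+r+10$. We output $e_M(w)$ with $M=2s^2+n+1$,
which is within $2^{-n-1}$ of $\exp w$ by~\eqref{eq:etail}.

$E_\times(z,r,n)$: If $\abs{\Re z}\le r$, then $\abs{\exp z}\ge4^{-r}$, so we output $E_+(z,r,n+2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
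Item \ref{t:add} is in Lemma~\ref{lem:ext}. Items \ref{t:ker}, \ref{t:zero}, and~\ref{t:inv} follow from it and
Lemma~\ref{lem:bij}, by Definitions \ref{def:ext} and~\ref{def:log}.

The first part of \ref{t:abs} is in Lemma~\ref{lem:ext}. It gives $\abs z=\exp\Re\log z$ for $z\ne0$, hence
$\Re\log z=\log\abs z$, which is the second part. It also shows that $\exp$ maps $\MRL$ onto $\MR_{>0}$. With
Lemma~\ref{lem:basic}~\ref{b:real} and item~\ref{t:inv}, this proves~\ref{t:real}.

\ref{t:cont}: The claims about $\exp$ follow from~\eqref{eq:lip}, and uniform continuity of $\log$ on $U_\ep$ from
Lemma~\ref{lem:cont}. In each of the sets $\MC\smallsetminus\MR_{\le0}$ and $\{z\ne0:\Im z\ge0\}$, every point has a
relative neighbourhood contained in some~$U_\ep$.

\ref{t:arg}: By \ref{t:inv} and~\ref{t:abs}, $t=\arg z$ is the unique element of $(-\pi,\pi]$ such that
$\sgn z=\exp it=\cos t+i\sin t$. The signs and the monotonicity of $\cos t$ and $\sin t$ are read off from
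Lemma~\ref{lem:pi}, using $\cos(-t)=\cos t$, $\cos\frac\pi2=0$, and $\sin t=\cos(t-\frac\pi2)=-\cos(t+\frac\pi2)$.

Item \ref{t:quad} is Lemma~\ref{lem:basic}~\ref{b:quad} and~\eqref{eq:lquad}, item \ref{t:pow} is
Corollary~\ref{cor:id}~\ref{c:pow}, and item \ref{t:apx} is Lemma~\ref{lem:apx}.

\ref{t:lim}: By~\eqref{eq:lquad}, $w=n\log(1+z/n)-z$ satisfies $\abs w\le\abs z^2/n\le1$. By~\ref{t:pow}, the quotient in
question equals $\exp w$, and $\abs{\exp w-1}\le2\abs w$.

\ref{t:conv}: The bound $\exp x\ge1+x$ holds on $\MRL$ by Lemma~\ref{lem:basic}, and trivially on the rest of~$\MRD$.
It implies
\[\exp v\ge(1+v-u)\exp u\qquad(u,v\in\MRD).\]
Indeed, if $u\in\MRL$, we apply it to $v-u$ and multiply by $\exp u$; otherwise the right-hand side is~$0$. The choices
$(u,v)=(x,y)$ and $(y,x)$ give the two bounds on $\exp y-\exp x$. For convexity, take $u=(1-t)x+ty$, and add the
inequalities for $v=x$ and $v=y$ with weights $1-t$ and~$t$.
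\end{proof}

\section{Conclusion}\label{sec:concl}

The proof above is close to the one taught in a first course of analysis. Its main concession to the weakness of
$\vtc$ is that we differentiate polynomials before passing to the limit, so that the mean value inequality becomes a
statement about a finite sum. This is possible because powers of polynomials reduce to powers of numbers.

We have not revisited the applications in the later sections of~\cite{anal}, but one of them has a similar shortcut.
The proof of Lemma~\ref{lem:powers} works equally for the product of a coded sequence of polynomials over~$\MZ$.
Evaluating $\prod_{j<n}(x_j+y_jX)$ at $X=i$ then gives iterated products of Gaussian integers without any use of $\exp$
or $\log$. Our method does not address the question, raised in~\cite{anal}, of whether $\vtc$ proves the irrationality
of~$\pi$.

\end{document}
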